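\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbK{\mathbb{K}}
\def\hom{\underline{\mathrm{hom}}}
\def\Sym{\mathrm{Sym}}
\def\id{\mathrm{id}}
\def\dd{\mathrm{d}}
\def\dR{\mathrm{dR}}
\def\CC{{}_A\mathbf{C}}
\def\DD{\mathbf{D}}
\def\T{\mathsf{T}_{\!A}}
\def\g{\mathfrak{g}}
\def\KLS{\mathrm{KLS}}
\def\sk{\vspace{2mm}}

\title{Infinitesimal $2$-braidings as polarized Casimirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A short proof is given of the theorem of Kemp, Laugwitz and Schenkel that a
$2$-shifted Poisson structure on a finitely generated semi-free commutative differential
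graded algebra $A$ induces a $\gamma$-equivariant infinitesimal $2$-braiding on the homotopy
$2$-category of finitely generated semi-free $A$-dg-modules. The Poisson bracket deforms the
product of $A$ to first order. In this deformation the differential of a module acquires a
curvature, which plays the role of the quadratic Casimir, and the infinitesimal $2$-braiding
is the polarization of this Casimir. Pseudo-naturality then comes from three elementary
identities for commutators, and the hexagon identities come from bilinearity of the bracket.
\end{abstract}

\tableofcontents

\section{Introduction and summary}\label{sec:intro}
An infinitesimal braiding records the first-order term in a deformation of a symmetric
monoidal category into a braided one, see \cite{Cartier} and \cite[Chapter XX]{Kassel}. The
basic example lives on the representations of a Lie algebra $\g$ with an invariant symmetric
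tensor. If $C\in U(\g)$ is the associated Casimir element, then the infinitesimal braiding is
the action of its polarization
\begin{equation}\label{eqn:classical}
t\,=\,\tfrac12\,\big(\Delta(C)-C\otimes 1-1\otimes C\big)\quad,
\end{equation}
see \cite[Chapter XVII]{Kassel}. Invariant symmetric tensors are the simplest instances
\cite{Safronov} of the $2$-shifted Poisson structures of derived algebraic geometry
\cite{CPTVV,Pridham}, and infinitesimal braidings have a $2$-categorical analogue due to Cirio
and Faria Martins \cite{CFM}. Kemp, Laugwitz and Schenkel connected these two generalizations.
Their main result \cite[Theorem 3.10]{KLS} attaches to each $2$-shifted Poisson structure on a
finitely generated semi-free commutative differential graded algebra (CDGA) $A$ an explicit
$\gamma$-equivariant infinitesimal $2$-braiding on the homotopy $2$-category $\CC$ of finitely
generated semi-free $A$-dg-modules.
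\sk

The proof in \cite{KLS} starts from an auxiliary transformation
$\xi:\id\Rightarrow\Omega_A[1]\otimes_A(\,\cdot\,)$, whose pseudo-naturality is established by
four computations in a basis. Two copies of $\xi$ are then combined by the operations of a
symmetric monoidal $3$-category, and equivariance and the hexagon identities are checked by
separate arguments. The theorem was taken further by Kemp \cite{Kemp25,Kemp26}. The paper
\cite{Kemp26} gives a second construction, on representations of $L_\infty$-algebras, which
uses a calculus of shuffles and multilinear maps. It also establishes the coherence condition
of \cite{CFM}, which is not part of the theorem discussed here.
\sk

The purpose of this note is to show that \eqref{eqn:classical} continues to hold, and that it
leads to a short proof of the theorem. A $2$-shifted Poisson structure gives a bracket
$\{\,\cdot\,,\,\cdot\,\}$ of degree $-2$ on $A$, and hence a deformed product
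$a\star a'=aa'+\epsilon\,\{a,a'\}$ with $\epsilon^2=0$. Write the differential of a module $M$
as $\dd_A+Q$, where $Q$ is a matrix over $A$. When $Q$ acts through $\star$, this operator no
longer squares to zero. Its square is $\epsilon$ times the \emph{Casimir} $c_M=\{Q,Q\}$, which
is pseudo-natural because an odd operator commutes with its square and its commutator is a
derivation. Polarizing $c$ gives
\begin{equation}\label{eqn:slogan}
t_{M,N}\,=\,\{Q_M\otimes\id,\,\id\otimes Q_N\}\quad.
\end{equation}
In other words, the infinitesimal $2$-braiding is the Poisson bracket of the two differentials.
Equivariance and both hexagon identities are visible at once from this formula and its
companion for morphisms. The argument needs no computation in a basis, no property of $\xi$
and no $3$-category.
\sk

The ingredients have precedents. That the square of a lifted differential is a chain map,
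natural up to homotopy, is the mechanism behind Eisenbud's operators \cite{Eisenbud}. Lowen
\cite{Lowen} developed it for twisted complexes and first-order deformations, in terms of the
characteristic morphism of Hochschild cohomology. Our Lemma \ref{lem:casimir} is an instance
of this mechanism, which we prove directly. For a Lie algebra, it is related to the appearance
of the Casimir in the square of Kostant's Dirac operator \cite{Kostant}. Brackets of matrices
as in \eqref{eqn:slogan} are standard in integrable systems \cite{FT}. The map $\xi_M$ is an
Atiyah cocycle, and contractions of Atiyah classes with a bivector go back to
\cite{Kapranov,RW}. What we have not found in the literature is the identification of the
infinitesimal $2$-braiding of \cite{KLS} with a polarized curvature, and the proof which
results from it.
\sk

The paper is arranged as follows. Section \ref{sec:DG} introduces matrices over $A$ and their
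brackets. In Section \ref{sec:2braidings} we recall the definitions, construct the Casimir
(Lemma \ref{lem:casimir}) and prove the theorem (Theorem \ref{theo:main}), including the
equality of our transformation with the one in \cite{KLS}. No result from the literature is
used in these proofs. Section \ref{sec:example} recovers \eqref{eqn:classical}.

\section{Differential graded preliminaries}\label{sec:DG}

\subsection{Semi-free dg-modules and matrices}\label{subsec:matrices}
We work over a field $\bbK$ of characteristic $0$, with cohomological gradings and the Koszul
sign rule. Let $A$ be a CDGA. A \emph{finitely generated semi-free $A$-dg-module} is a
dg-module of the form $M=A\otimes W$, with $W$ a graded vector space of finite total dimension.
The formulas in \cite{KLS} are written on generators. We therefore regard $W$ as part of the
data of $M$ and, following \cite[Remark 2.3]{KLS}, take $W\otimes U$ as the generators of the
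tensor product of $M=A\otimes W$ and $N=A\otimes U$. Morphisms are not required to preserve
generators.
\sk

The $A$-linear maps from $M=A\otimes W$ to $M'=A\otimes W'$ are matrices over $A$, i.e.
\begin{equation}\label{eqn:matrices}
\hom_A(M,M')\,=\,A\otimes\hom(W,W')\quad,\qquad
(a\otimes\phi)(x\otimes w)\,=\,(-1)^{|\phi||x|}\,ax\otimes\phi(w)\quad.
\end{equation}
Maps of the form $1\otimes\phi$ are called \emph{constant}. The associator and the symmetric
braiding $\gamma$ of $\otimes_A$ are constant, and we suppress the former. The differential of
$M$ has the form $\dd_M=\dd_A\otimes\id+Q_M$ for a unique $A$-linear map $Q_M$ of degree $1$.
Let $\dd_A$ act on matrices entrywise. The condition $\dd_M^2=0$ and the differential
$\partial$ of $\hom_A(M,M')$ then read as
\begin{equation}\label{eqn:MC}
\dd_AQ_M+Q_M^2\,=\,0\quad,\qquad
\partial f\,=\,\dd_Af+Q_{M'}\,f-(-1)^{|f|}\,f\,Q_M\quad.
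\end{equation}

The factors of a tensor product $M_1\otimes_A\cdots\otimes_AM_n$ are called \emph{legs}. We
write $f_i$ for a map $f$ applied to the $i$-th leg and tensored with identities, so that
$(a\otimes\phi)_i=a\otimes\phi_i$, and we abbreviate $Q_i:=(Q_{M_i})_i$. By the Leibniz rule,
\begin{equation}\label{eqn:additive}
Q_{M_1\otimes_A\cdots\otimes_AM_n}\,=\,Q_1+\cdots+Q_n\quad.
\end{equation}

\subsection{The bracket of a \texorpdfstring{$2$}{2}-shifted Poisson structure}
\label{subsec:bracket}
Suppose now that $A$ is finitely generated semi-free, i.e.\ free as a graded commutative
algebra on finitely many generators. Let $\T$ be its dg-module of derivations, $\Omega_A$ the
dual dg-module and $\dd_\dR:A\to\Omega_A$ the de Rham differential. A \emph{$2$-shifted Poisson
structure} is an element $\pi=\sum_{m\geq2}\pi^{(m)}$ of degree $4$ in
$\prod_{m\geq 2}\Sym^m_A(\T[-3])$ which solves the Maurer-Cartan equation
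$\dd\pi+\tfrac12[\pi,\pi]=0$ for the Schouten-Nijenhuis bracket. Since $[\pi,\pi]$ has weight
$m\geq3$, the bivector $\pi^{(2)}$ is closed. We view it as a $0$-cocycle in
$\Sym_A^2(\T[-1])$.
\sk

The dg-module $E:=\Omega_A[1]$ is dual to $\T[-1]$ via
$\langle sD,s^{-1}\omega\rangle=(-1)^{|D|}\langle D,\omega\rangle$, where $s$ is the shift
symbol of degree $1$. As in \cite{KLS}, bivectors are paired with $E\otimes_AE$ by
$\langle xy,e\otimes_A e'\rangle=\langle x,\langle y,e\rangle\,e'\rangle
+(-1)^{|x||y|}\langle y,\langle x,e\rangle\,e'\rangle$. We obtain two maps
\begin{equation}
b\,:=\,\langle\pi^{(2)},\,\cdot\,\rangle\,:\,E\otimes_AE\longrightarrow A\quad,\qquad
\delta\,:=\,s^{-1}\dd_\dR\,:\,A\longrightarrow E\quad.
\end{equation}
The first is an $A$-linear cochain map with $b\,\gamma=b$. The second is a derivation of degree
$-1$ which anticommutes with the differentials. We define the \emph{bracket} of $\pi$ as the
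degree $-2$ map $-b\,(\delta\otimes\delta):A\otimes A\to A$, i.e.
\begin{equation}\label{eqn:bracket}
\{a,a'\}\,:=\,-(-1)^{|a|}\,b(\delta a\otimes_A\delta a')\quad.
\end{equation}
It has the following properties:
\begin{subequations}\label{eqn:B}
\begin{align}
\{a,a'\}\,&=\,-(-1)^{|a||a'|}\,\{a',a\}\quad,\label{eqn:B1}\\
\{a,a'a''\}\,&=\,\{a,a'\}\,a''+(-1)^{|a||a'|}\,a'\,\{a,a''\}\quad,\label{eqn:B2}\\
\dd_A\{a,a'\}\,&=\,\{\dd_Aa,a'\}+(-1)^{|a|}\,\{a,\dd_Aa'\}\quad.\label{eqn:B3}
\end{align}
\end{subequations}
Indeed, \eqref{eqn:B1} holds because $b$ is symmetric and $\delta$ is odd, \eqref{eqn:B2}
because $b$ is $A$-linear and $\delta$ is a derivation, and \eqref{eqn:B3} because $b$ and
$\delta$ are closed. In particular, $\{a,1\}=0=\{1,a\}$.
\sk

The bracket of two composable matrices is defined in the same way as their product, by
\begin{equation}\label{eqn:matrixbracket}
\{a\otimes\phi,\,a'\otimes\psi\}\,:=\,(-1)^{|\phi||a'|}\,\{a,a'\}\otimes\phi\psi\quad.
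\end{equation}
It vanishes when one entry is constant. It commutes with tensoring by identities, and with
conjugation by constant isomorphisms of degree $0$, such as permutations of legs. Constant
maps on different legs graded-commute, so \eqref{eqn:B1} gives
\begin{equation}\label{eqn:skew}
\{f_i,g_j\}\,=\,-(-1)^{|f||g|}\,\{g_j,f_i\}\qquad\text{for }i\neq j\quad.
\end{equation}

\section{Infinitesimal \texorpdfstring{$2$}{2}-braidings}\label{sec:2braidings}

\subsection{Setup and definitions}\label{subsec:setup}
The homotopy $2$-category $\CC$ is enriched over cochain complexes in degrees $-1$ and $0$. Its
objects are the modules from Subsection \ref{subsec:matrices}, and
\begin{equation}
\CC(M,M')\,:=\,\Big(\hom_A(M,M')^{-1}\big/\partial\,\hom_A(M,M')^{-2}
\ \xrightarrow{\ \partial\ }\ \mathsf{Z}^0\,\hom_A(M,M')\Big)\quad.
\end{equation}
The letters $h,k$ will denote morphisms of degree $0$ and the letter $q$ a morphism of degree
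$-1$. The enriched category $\CC\boxtimes\CC$ has pairs of modules as objects, and its morphism
complexes are the tensor products of those of $\CC$, truncated in the same way. They are
spanned by $h\boxtimes k$ in degree $0$, and by $q\boxtimes k$ and $h\boxtimes q$ in degree
$-1$. The tensor product is an enriched functor $\otimes_A:\CC\boxtimes\CC\to\CC$.

\begin{defi}[{\cite[Definition A.5]{KLS}}]\label{def:pseudo}
A \emph{pseudo-natural endomorphism} $\zeta$ of an enriched functor $F:\DD\to\CC$ consists of
elements $\zeta_X\in\CC(FX,FX)^0$ and linear maps
$\DD(X,X')^0\to\CC(FX,FX')^{-1}$, $h\mapsto\zeta(h)$, such that
\begin{itemize}
\item[(1)] $F(h)\,\zeta_X-\zeta_{X'}\,F(h)=\partial\zeta(h)$ \ and \
$F(q)\,\zeta_X-\zeta_{X'}\,F(q)=\zeta(\partial q)$,
\item[(2)] $\zeta(\id_X)=0$,
\item[(3)] $\zeta(h'h)=\zeta(h')\,F(h)+F(h')\,\zeta(h)$.
\end{itemize}
\end{defi}

These axioms are linear in $\zeta$, and they are preserved by precomposition with an enriched
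functor.
\sk

Let $t$ be a pseudo-natural endomorphism of $\otimes_A$ and let $I,J$ be disjoint non-empty
tuples of legs of $M_1\otimes_A\cdots\otimes_AM_n$. We denote by $t_{IJ}$ the result of
applying $t$ to the tensor product $M_I$ of the legs in $I$ and the tensor product $M_J$ of the
legs in $J$. Explicitly, after permuting the legs by $\gamma$, its component at an object is
$t_{M_I,M_J}\otimes_A\id$. Its component at a morphism $h^{(1)}\boxtimes\cdots\boxtimes h^{(n)}$
is $t(h^{(I)}\boxtimes h^{(J)})$ tensored with the remaining $h^{(i)}$. Properties (2) and (3)
for $t$ imply the same properties for $t_{IJ}$. In this notation,
\cite[Definitions 3.2 and 3.6, Remark 3.4]{KLS} take the following form.

\begin{defi}\label{def:braiding}
A pseudo-natural endomorphism $t$ of $\otimes_A$ is an \emph{infinitesimal $2$-braiding} if it
satisfies the hexagon identities
\begin{equation}\label{eqn:hexagons}
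t_{1(23)}\,=\,t_{12}+t_{13}\quad,\qquad t_{(12)3}\,=\,t_{13}+t_{23}\quad.
\end{equation}
It is \emph{$\gamma$-equivariant} if $t_{12}=t_{21}$. Each identity is required both at objects
and at morphisms.
\end{defi}

It remains to recall the candidate from \cite[Subsection 3.2]{KLS}. For $f=a\otimes\phi:M\to M'$,
let $\delta f:M\to E\otimes_AM'$ be the $A$-linear map which sends a generator $w$ to
$\delta a\otimes\phi(w)$, and extend linearly in $f$. Put $\xi_M:=\delta Q_M$ and
$\xi(h):=-\delta h$. For $A$-linear maps $u:M\to E\otimes_AM'$ and $v:N\to E\otimes_AN'$, set
\begin{equation}
\langle u,v\rangle\,:=\,(b\otimes_A\id\otimes_A\id)\,(\id\otimes_A\gamma_{M',E}\otimes_A\id)\,
(u\otimes_Av)\quad.
\end{equation}
For $h:M\to M'$ and $k:N\to N'$, the transformation of \cite{KLS} has the components
\begin{equation}\label{eqn:KLS}
t^\KLS_{M,N}\,=\,\langle\xi_M,\xi_N\rangle\quad,\qquad
t^\KLS(h\boxtimes k)\,=\,k_2\,\langle\xi(h),\xi_N\rangle+\langle\xi_{M'},\xi(k)\rangle\,h_1\quad.
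\end{equation}
We treat \eqref{eqn:KLS} purely as a pair of formulas and assume nothing about them.

\subsection{Construction from curvature}\label{subsec:construction}
For a module $M$ and an $A$-linear map $f:M\to M'$ of any degree, we define the \emph{Casimir}
by
\begin{equation}\label{eqn:casimir}
c_M\,:=\,\{Q_M,Q_M\}\quad,\qquad c(f)\,:=\,(-1)^{|f|}\,\{f,Q_M\}-\{Q_{M'},f\}\quad.
\end{equation}
These maps have degrees $0$ and $|f|-1$, respectively.

\begin{lem}\label{lem:casimir}
The components $c_M$ and $c(h)$ form a pseudo-natural endomorphism of the identity functor of
$\CC$.
\end{lem}
\begin{proof}
Let $\epsilon$ be a closed variable of degree $2$ with $\epsilon^2=0$. Equip $A[\epsilon]$ with
the $\epsilon$-linear product
\begin{equation}
a\star a'\,:=\,aa'+\epsilon\,\{a,a'\}\quad.
\end{equation}
This product has unit $1$, and $\dd_A$ is a derivation of it by \eqref{eqn:B3}. It is
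associative, since by \eqref{eqn:B1} and \eqref{eqn:B2} the coefficient of $\epsilon$ in either
bracketing of $a\star a'\star a''$ is
$\{a,a'\}\,a''+a\,\{a',a''\}+(-1)^{|a||a'|}\,a'\,\{a,a''\}$.

Replacing $ax$ by $a\star x$ in \eqref{eqn:matrices} turns a matrix $f$ into an
$\epsilon$-linear operator $\widehat f:A[\epsilon]\otimes W\to A[\epsilon]\otimes W'$.
Associativity and the derivation property give
\begin{equation}
\widehat f\;\widehat g\,=\,\widehat{fg}+\epsilon\,\widehat{\{f,g\}}\quad,\qquad
[\dd_A\otimes\id,\widehat f\,]\,=\,\widehat{\dd_Af}\quad,
\end{equation}
where $[\,\cdot\,,\,\cdot\,]$ is the graded commutator. Consider, for each module $M$, the odd
operator $D:=\dd_A\otimes\id+\widehat{Q}_M$. By \eqref{eqn:MC} and \eqref{eqn:casimir},
\begin{equation}\label{eqn:curvature}
D^2\,=\,\epsilon\,\widehat{c}_M\quad,\qquad
[D,\widehat f\,]\,=\,\widehat{\partial f}-\epsilon\,\widehat{c(f)}\quad.
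\end{equation}
Every odd operator satisfies the three identities
\begin{equation}
[D,D^2]=0\ ,\qquad
[D,[D,\widehat f\,]]=[D^2,\widehat f\,]\ ,\qquad
[D,\widehat{h'}\,\widehat h\,]=[D,\widehat{h'}\,]\,\widehat h+\widehat{h'}\,[D,\widehat h\,]\ ,
\end{equation}
in which we take $f$ arbitrary and $h,h'$ closed of degree $0$. Insert \eqref{eqn:curvature}.
Each side becomes $\epsilon\,\widehat g$ for some matrix $g$, and $g$ is recovered by
evaluating on generators. The three identities therefore say that
\begin{subequations}
\begin{align}
\partial c_M\,&=\,0\quad,\label{eqn:c1}\\
-c(\partial f)-\partial c(f)\,&=\,c_{M'}\,f-f\,c_M\quad,\label{eqn:c2}\\
\partial\{h',h\}-c(h'h)\,&=\,-c(h')\,h-h'\,c(h)\quad.\label{eqn:c3}
\end{align}
\end{subequations}
By \eqref{eqn:c1}, $c_M$ is a morphism in $\CC$. The terms $\partial c(q)$ and
$\partial\{h',h\}$ are boundaries of degree $-1$, so they vanish in $\CC$. Hence
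\eqref{eqn:c2}, for $f=h$ and for $f=q$, is property (1) of Definition \ref{def:pseudo}, and
\eqref{eqn:c3} is property (3). Property (2) holds because $\id_M$ is constant.
\end{proof}

The Casimir can be applied to a tensor product or to either of its legs. This gives three
families $c_{(12)}$, $c_1$ and $c_2$. Their components at $(M,N)$ are $c_{M\otimes_AN}$,
$c_M\otimes_A\id$ and $\id\otimes_Ac_N$, and their components at $h\boxtimes k$ are
$c(h\otimes_Ak)$, $c(h)\otimes_Ak$ and $h\otimes_Ac(k)$. In analogy with \eqref{eqn:classical},
we define
\begin{equation}\label{eqn:t}
t\,:=\,\tfrac12\,\big(c_{(12)}-c_1-c_2\big)\quad.
\end{equation}

\begin{theo}\label{theo:main}
Let $\pi$ be a $2$-shifted Poisson structure on a finitely generated semi-free CDGA $A$. Then
\eqref{eqn:t} is a $\gamma$-equivariant infinitesimal $2$-braiding on $\CC$. Its components are
\begin{equation}\label{eqn:components}
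t_{M,N}\,=\,\{Q_1,Q_2\}\quad,\qquad
t(h\boxtimes k)\,=\,k_2\,\{h_1,Q_2\}+\{k_2,Q_1'\}\,h_1\quad,
\end{equation}
where $Q_1$, $Q_1'$ and $Q_2$ belong to $M$, $M'$ and $N$, and it is equal to the
transformation $t^\KLS$ from \eqref{eqn:KLS}.
\end{theo}

\begin{rem}
The last paragraph of the proof serves only to compare $t$ with $t^\KLS$. The rest uses nothing
about $A$ and $\pi$ beyond \eqref{eqn:B}. Hence \eqref{eqn:components} is a
$\gamma$-equivariant infinitesimal $2$-braiding for any CDGA, semi-free or not, which carries a
degree $-2$ bracket with these three properties.
\end{rem}

\begin{proof}[Proof of Theorem \ref{theo:main}]
\emph{Pseudo-naturality.} The family $c_{(12)}$ is pseudo-natural, being the precomposition of
$c$ with the enriched functor $\otimes_A$. The axioms for $c_1$ are those for $c$ tensored with
a morphism of degree $0$, with the one exception of property (1) at $h\boxtimes q$. There it
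asks that $\partial c(h)\otimes_Aq=c(h)\otimes_A\partial q$, which holds in $\CC$ because the
difference is $\partial(c(h)\otimes_Aq)$. The same applies to $c_2$, so $t$ is pseudo-natural.
\sk

\emph{Components.} By \eqref{eqn:additive} and \eqref{eqn:skew},
\begin{subequations}
\begin{align}
c_{M\otimes_AN}\,&=\,\{Q_1+Q_2,\,Q_1+Q_2\}\,=\,(c_M)_1+(c_N)_2+2\,\{Q_1,Q_2\}\quad,\\
c(h_1)\,&=\,\{h_1,\,Q_1+Q_2\}-\{Q_1'+Q_2,\,h_1\}\,=\,c(h)_1+2\,\{h_1,Q_2\}\quad,
\end{align}
\end{subequations}
and likewise for $c(k_2)$. Therefore
\begin{equation}\label{eqn:oneleg}
t_{M,N}=\{Q_1,Q_2\}\ ,\qquad t(h\boxtimes\id_N)=\{h_1,Q_2\}\ ,\qquad
t(\id_M\boxtimes k)=\{k_2,Q_1\}\ .
\end{equation}
Property (3), applied to $h\boxtimes k=(\id_{M'}\boxtimes k)\,(h\boxtimes\id_N)$, now gives
\eqref{eqn:components}.
\sk

\emph{Hexagon identities and equivariance.} Every morphism
$h^{(1)}\boxtimes\cdots\boxtimes h^{(n)}$ is a composite of morphisms which act on a single
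leg. By property (3), a linear identity among the $t_{IJ}$ thus needs to be checked only at
objects and at morphisms given by a map $h$ on one leg $i$. Put $Q_I:=\sum_{j\in I}Q_j$.
Brackets commute with permutations of legs and with tensoring by identities, so
\eqref{eqn:additive} and \eqref{eqn:oneleg} show that these components of $t_{IJ}$ are
\begin{equation}
\{Q_I,Q_J\}\qquad\text{and}\qquad
\begin{cases}
\{h_i,Q_J\}&\text{if }i\in I\ ,\\
\{h_i,Q_I\}&\text{if }i\in J\ ,\\
0&\text{otherwise}\ .
\end{cases}
\end{equation}
Both expressions are additive in $I$ and in $J$, which proves \eqref{eqn:hexagons}. Both are
symmetric under $I\leftrightarrow J$, the first by \eqref{eqn:skew}, which proves
$t_{12}=t_{21}$.
\sk

\emph{Comparison.} Let $f=a\otimes\phi$ and $g=a'\otimes\psi$, and evaluate
$\langle\delta f,\delta g\rangle$ on a generator $w\otimes u$. Moving $\delta g$ past $w$ and
then $\phi(w)$ past $\delta a'$ produces a sign with exponent
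$(|g|-1)\,|w|+(|\phi|+|w|)\,(|a'|-1)$. Modulo $2$, this equals $|\psi||w|+|\phi|\,(|a'|-1)$,
and the first summand is the Koszul sign in $(\phi\otimes\psi)(w\otimes u)$. Hence, by
\eqref{eqn:bracket} and \eqref{eqn:matrixbracket},
\begin{equation}
\langle\delta f,\delta g\rangle\,=\,(-1)^{|\phi|(|a'|-1)}\,b(\delta a\otimes_A\delta a')
\otimes(\phi\otimes\psi)\,=\,-(-1)^{|f|}\,\{f_1,g_2\}\quad.
\end{equation}
It follows that $\langle\xi_M,\xi_N\rangle=\{Q_1,Q_2\}$, that
$\langle\xi(h),\xi_N\rangle=\{h_1,Q_2\}$, and that
$\langle\xi_{M'},\xi(k)\rangle=-\{Q_1',k_2\}=\{k_2,Q_1'\}$. So \eqref{eqn:KLS} agrees with
\eqref{eqn:components}.
\end{proof}

\section{Example: Ordinary Lie algebras}\label{sec:example}
Let $\g$ be a finite-dimensional Lie algebra with basis $\{x_a\}$, and let $A$ be its
Chevalley-Eilenberg algebra, with dual generators $\theta^a$ of degree $1$. Repeated indices
are summed. An invariant symmetric tensor $\pi^{ab}$ gives the $2$-shifted Poisson structure
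$\tfrac12\,\pi^{ab}\,s^3\partial_a\,s^3\partial_b$, see \cite[Subsection 4.1]{KLS}. Its bracket
is $\{\theta^a,\theta^b\}=\pi^{ab}$, so the deformed product obeys the Clifford relations
$\theta^a\star\theta^b+\theta^b\star\theta^a=2\epsilon\,\pi^{ab}$.
\sk

A representation $\rho_M$ of $\g$ on a finite-dimensional cochain complex $W$ corresponds to
the module $M=A\otimes W$ with $Q_M=1\otimes\dd_W+\theta^a\otimes\rho_M(x_a)$. For two modules
of this kind, \eqref{eqn:casimir} and \eqref{eqn:components} give the constant maps
\begin{equation}
c_M\,=\,\pi^{ab}\,\rho_M(x_a)\,\rho_M(x_b)\quad,\qquad
t_{M,N}\,=\,\pi^{ab}\,\rho_M(x_a)\otimes\rho_N(x_b)\quad.
\end{equation}
Thus $c_M$ is the action of the Casimir element $C=\pi^{ab}\,x_ax_b$, and \eqref{eqn:t} reduces
to \eqref{eqn:classical}. The components at morphisms detect the failure of strict
equivariance. If $h=1\otimes\phi+\theta^a\otimes\phi_a:M\to M'$ is closed of degree $0$, then
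$\phi$ intertwines the actions of $x_a$ up to the homotopy $\phi_a$, and
\begin{equation}
t(h\boxtimes\id_N)\,=\,-\pi^{ab}\,\phi_a\otimes\rho_N(x_b)\quad.
\end{equation}

\end{document}
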